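\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof}: }{\hfill$\Box$\par\medskip}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\title{\bf Rational B\"acklund transformations and the least number of sources for the KP and mKP hierarchies with self-consistent sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all B\"acklund transformations of the KP and mKP hierarchies with self-consistent sources (KPHSCS, mKPHSCS) whose gauge operator is a quotient of differential operators. Each has a shortest factorization into first-order steps along which the number of sources first falls and then rises. The least number of sources in a B\"acklund class is the same for both hierarchies. For the KPHSCS it is reached, without integration, by iterating two transformations of Laplace type. This characterizes the solutions whose sources can be reduced, those whose sources can be removed, and those produced by variation of constants. Between solutions with the least number of sources, every transformation consists of steps built from the sources followed by transformations of Xiao and Zeng. The latter alone do not suffice.
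\end{abstract}

\section{Introduction}

A long wave interacting with short-wave packets in the plane is modelled by the Kadomtsev--Petviashvili (KP) equation coupled to $N$ pairs of linear equations, a system due to Mel'nikov \cite{Mel}. Xiao and Zeng placed it in the KP hierarchy with self-consistent sources (KPHSCS) and introduced a modified counterpart, the mKPHSCS \cite{XZ04,XZ05}. Liu, Zeng and Lin later fitted the KPHSCS, together with a second type of sources, into an extended KP hierarchy \cite{LZL}.

Gauge transformations are a main source of solutions of these systems. Building on Oevel's work \cite{Oe}, Xiao and Zeng \cite{XZ06} showed that an eigenfunction or an adjoint eigenfunction gives a B\"acklund transformation of either hierarchy, or from the first to the second, with $N$ fixed. Further Darboux transformations appear in \cite{CS}. Other constructions create sources by letting constants of integration depend on time. They include the generalized binary Darboux transformation \cite{XZ04}, source generation \cite{HW}, dressing with variation of constants \cite{LLJZ} and the deformed binary Darboux transformation \cite{CDM}. It is noted in \cite{CDM} that the last of these can be inverted through a nonlinear system, so that some solutions with sources are mapped to source-free ones. To our knowledge it has not been determined whether such constructions exhaust the gauge transformations, which solutions they reach, or how far the number of sources of a given solution can be lowered.

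We answer these questions for \emph{rational} gauge operators, that is, quotients of differential operators of any orders. This class contains the operators behind the scalar Wronskian and Gram formulas above. The results hold for every member of the two hierarchies and every $N$.
\begin{enumerate}
\item Every B\"acklund transformation factors into the least possible number of first-order steps in such a way that no intermediate solution has more sources than both ends (Theorems \ref{fact} and \ref{mkp}).
\item The least number of sources in the B\"acklund class of a solution is reached by two explicit differential substitutions $S_\pm$. A solution already has that number exactly when two sequences of Wronskians do not vanish (Theorem \ref{min}).
\item Between solutions with the least number of sources, the transformations of \cite{XZ06} generate all others once steps built from the sources are added (Theorem \ref{normal}). Without these steps one class can split into infinitely many orbits (Theorem \ref{orbits}).
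\item A solution arises from a source-free one by variation of constants exactly when iterating $S_+$ and iterating $S_-$ both remove its sources (Theorem \ref{voc}).
\end{enumerate}

Several ingredients have earlier origins. For the constrained KP hierarchy, Darboux chains generated by a source appear in \cite{ANP}. Helminck and van de Leur expressed its number of components as a codimension in the Grassmannian \cite{HL98}, and described source-free Darboux transformations by subspaces of finite codimension \cite{HL01}. Our rank of an operator is the singular degree of \cite{CDK}. The enlargement $\La\mapsto\La+\nabla\La$ of a lattice comes from G\'erard and Levelt \cite{GL}. Lemma \ref{stable} is a linear counterpart of Willis's theorem that the minimizing subgroups of a totally disconnected group are the tidy ones \cite{Wil}. Our results are local and allow poles. They say nothing about gauge operators that are not rational.

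Section 2 collects facts on rational pseudo-differential operators (PDOs), and Section 3 proves the general lemmas on gauge transformations. Section 4 recalls the two hierarchies. Section 5 classifies the auto-B\"acklund transformations of the KPHSCS, and Section 6 finds the least number of sources. The mKPHSCS and the transformations between the hierarchies are treated in Section 7.

\section{Notation and identities for rational PDOs}

Write $x=t_1$, $y=t_k$, $t=t_n$ and $\p=\p_x$. Functions are elements of a differentially closed field $F$ of characteristic zero with commuting derivations $\p_x,\p_y,\p_t$. This means that a finite system of differential polynomial equations and inequations is solvable in $F$ if it is solvable in an extension of $F$. Every differential field of characteristic zero lies in such a field \cite{McG}.

This setting covers the analytic one. By Seidenberg's theorem \cite[Theorem 1]{PPR}, a finitely generated differential extension of a finitely generated differential field of meromorphic functions embeds, over that field, in the meromorphic functions on a smaller domain. Each construction below uses finitely many functions. For meromorphic data it can therefore be carried out with meromorphic functions after shrinking the domain.

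Put $C=\{c\in F:c_x=0\}$ and $K=\{c\in C:c_y=0\}$, so that $K$ consists of the functions of $t$ alone. Spans $\langle\cdot\rangle$ and dimensions of spaces of functions are taken over $C$. Dimensions of spaces of operators are taken over $F$, acting on the left.

Compatible linear systems have fundamental matrices in $F$. We use this in two forms.
\begin{itemize}
\item[(H1)] A finite-dimensional $F$-space with commuting connections along some of $\p_x,\p_y,\p_t$ has a basis annihilated by all of them.
\item[(H2)] Let $B$ be a differential operator in $x$. A finite-dimensional space $Z\subset F$ stable under $\p_y-B$ has a basis annihilated by $\p_y-B$. The same holds for a commuting pair $\p_y-B$, $\p_t-A$.
\end{itemize}
For (H2), a row $f$ of basis vectors has $(\p_y-B)f=f\Gamma$ with $\Gamma$ over $C$. Replace $f$ by $f\Phi$, where $\Phi_x=0$ and $\Phi_y=-\Gamma\Phi$, adding the analogous equation in $t$ for a pair.

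Let $\D=F[\p]$, and let $\R$ be its skew field of fractions inside the PDOs. Elements of $\R$ are called rational. Left ideals of $\D$ are principal, and finitely many rational operators have a common right denominator. We write $X_{\ge j}$ and $X_{<0}$ for the usual truncations, $X^*$ for the adjoint, and $P(f)$ for the action of $P\in\D$ on a function. Then
\begin{equation}\label{id}
\begin{gathered}
(Pf\p^{-1}g)_{<0}=P(f)\p^{-1}g,\qquad (f\p^{-1}gP)_{<0}=f\p^{-1}P^*(g),\\
\p^{-1}h_x=h-\p^{-1}h\p .
\end{gathered}
\end{equation}

For $Z\subset F$ with basis $f_1,\dots,f_m$, let $W_Z$ be the monic operator of order $m$ with kernel $Z$. Thus $W_Z(\psi)=\Wr(f_1,\dots,f_m,\psi)/\Wr(f_1,\dots,f_m)$. The map
$$Z\longmapsto\Ann Z=\{Y\in\D:Y(Z)=0\}=\D W_Z$$
is an inclusion-reversing bijection from finite-dimensional spaces to nonzero left ideals. By \cite{OS},
\begin{equation}\label{inv}
W_Z^{-1}=\sum_{i=1}^m f_i\p^{-1}p_i,\qquad
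p_i=(-1)^{m-i}\frac{\Wr(f_1,\dots,\widehat{f_i},\dots,f_m)}{\Wr(f_1,\dots,f_m)} .
\end{equation}

By (\ref{id}) and (\ref{inv}), a PDO $X$ is rational exactly when $X_{<0}$ is a finite sum $\sum_{i=1}^N q_i\p^{-1}r_i$. The least such $N$ is the \emph{rank} $\rk X$, and a sum of that length is \emph{reduced}. Since $f\p^{-1}g=\sum_{j\ge0}(-1)^jfg^{(j)}\p^{-j-1}$, the Wronskian criterion shows that $f\otimes g\mapsto f\p^{-1}g$ is injective on $F\otimes_CF$. So $\rk X$ is the rank of a tensor. In particular, a sum is reduced exactly when both the $q_i$ and the $r_i$ are linearly independent, and $\rk X^*=\rk X$.

\begin{lemma}\label{rank}
If $X_{<0}=\sum_{i=1}^Nq_i\p^{-1}r_i$ is reduced, then
$$\{Y\in\D:YX\in\D\}=\Ann\langle q_1,\dots,q_N\rangle,\qquad
\D+\D X=\D\oplus\bigoplus_{i=1}^N F\p^{-1}r_i .$$
\end{lemma}
\begin{proof}
We have $(YX)_{<0}=\sum Y(q_i)\p^{-1}r_i$. The $r_i$ are independent, and $Y\mapsto(Y(q_i))_i$ maps $\D$ onto $F^N$ because $\Wr(q_1,\dots,q_N)\ne0$.
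\end{proof}

\begin{lemma}\label{src}
Let $X\in\R$ and $B,B'\in\D$ satisfy $X_y-BX+XB'\in\D$. Then $X_{<0}$ has a reduced form with $q_{i,y}=B(q_i)$ and $r_{i,y}=-B'^*(r_i)$.
\end{lemma}
\begin{proof}
For any reduced form, (\ref{id}) gives
$$\sum_i(q_{i,y}-B(q_i))\otimes r_i+\sum_iq_i\otimes(r_{i,y}+B'^*(r_i))=0 .$$
Hence $\langle q_1,\dots,q_N\rangle$ is stable under $\p_y-B$. Choose its basis by (H2). The first sum then vanishes, and so does each term of the second.
\end{proof}

\section{Gauge transformations}

In this section a \emph{Lax pair} is any $(B,\cL)\in\D\times\R$ with
\begin{equation}\label{zc}
B_t-\cL_y+[B,\cL]=0 .
\end{equation}
Conjugating $\p_y-B$ and $\p_t-\cL$ by a nonzero $G\in\R$ replaces $B$ and $\cL$ by
$$B^G=G_yG^{-1}+GBG^{-1},\qquad \cL^G=G_tG^{-1}+G\cL G^{-1}.$$
We call $G$ \emph{admissible} if $B^G\in\D$. In that case $(B^G,\cL^G)$ is again a Lax pair.

A \emph{lattice} is a set $\La=\D G$ with $0\ne G\in\R$. It determines $G$ up to a function on the left. Sums and intersections of lattices are lattices, as one sees by using a common right denominator. Put $|\La|=-\ord G$. Then $\dim M/\La=|M|-|\La|$ for $\La\subset M$, and $|\La+M|+|\La\cap M|=|\La|+|M|$. Two lattices are \emph{adjacent} if one has codimension one in the other. The distance
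\begin{equation}\label{dist}
d(\La,M)=2|\La+M|-|\La|-|M|=|\La|+|M|-2|\La\cap M|
\end{equation}
changes by $\pm1$ when $\La$ is replaced by an adjacent lattice. If $G=PQ^{-1}$, where $P,Q\in\D$ have no common right factor, then $\D+\D G=\D Q^{-1}$. We call
$$\ell(G)=d(\D,\D G)=\ord P+\ord Q$$
the \emph{length} of $G$.

Define two connections on $\R$ by
$$\nabla_yX=X_y+XB,\qquad \nabla_tX=X_t+X\cL .$$
They commute with left multiplication by $\p$, and with each other by (\ref{zc}). Moreover,
\begin{equation}\label{base}
\nabla_y(XG)=(X_y+XB^G)G,\qquad\nabla_t(XG)=(X_t+X\cL^G)G .
\end{equation}
So $G$ is admissible exactly when $\D G$ is stable under $\nabla_y$, and we then call $\D G$ admissible. Sums and intersections of admissible lattices are admissible. For an admissible $\La=\D G$ put
$$\nu(\La)=\rk\cL^G,\qquad \La^+=\La+\nabla_t\La,\qquad \La^-=\{X\in\La:\nabla_tX\in\La\}.$$

Two principles shorten the proofs. The first is \emph{change of base}. By (\ref{base}), any admissible lattice $\D G$ can be taken to be $\D$ if we pass to the pair $(B^G,\cL^G)$. The second is \emph{duality}. The pair $(-B^*,-\cL^*)$ is a Lax pair, and its transform by $(G^*)^{-1}$ is $(-(B^G)^*,-(\cL^G)^*)$. Hence $\D G\mapsto\D(G^*)^{-1}$ is a bijection between the admissible lattices of the two pairs. It reverses inclusions and preserves $\nu$ and codimensions.

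\begin{lemma}\label{pm}
If $\La$ is admissible, then $\La^\pm$ are admissible lattices. The map $\nabla_t$ induces an $F$-linear isomorphism $\La/\La^-\to\La^+/\La$, and both spaces have dimension $\nu(\La)$. Duality interchanges the operations $+$ and $-$.
\end{lemma}
\begin{proof}
Take $\La=\D$. Then $\D^+=\D+\D\cL$ and $\D^-=\{Y\in\D:Y\cL\in\D\}$, and Lemma \ref{rank} gives the dimensions. The isomorphism follows from the definitions and the Leibniz rule. Both lattices are admissible because $\nabla_y$ and $\nabla_t$ commute.

A lattice containing $\D$ has the form $\D P^{-1}$ with $P\in\D$. It contains $\D^+$ if and only if $\cL P\in\D$, that is, $P^*\cL^*\in\D$. This says that its dual $\D P^*$ lies in the lattice $\D^-$ of the dual pair.
\end{proof}

From now on all lattices are admissible. The operations $\pm$ preserve inclusions, $(\La+M)^+=\La^++M^+$, and $(\La^-)^+\subset\La\subset(\La^+)^-$. For $\La\subset M$ put
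$$a(\La,M)=\dim(\La^+\cap M)/\La,\qquad b(\La,M)=\dim M/(M^-+\La).$$
Duality interchanges $a$ and $b$.

\begin{lemma}\label{count}
\begin{enumerate}
\item[1)] If $\La\subset M$, then $\nu(M)-\nu(\La)=b(\La,M)-a(\La,M)$.
\item[2)] If $\La\subset\Xi\subset\La^+$ or $\La^-\subset\Xi\subset\La$, then $\nu(\Xi)\le\nu(\La)$.
\item[3)] For all $\La$ and $M$, $\ \nu(\La+M)+\nu(\La\cap M)\le\nu(\La)+\nu(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) We have $\nu(M)=\dim M/M^-=b+\dim\La/(\La\cap M^-)$. The isomorphism of Lemma \ref{pm} carries $(\La\cap M^-)/\La^-$ onto $(\La^+\cap M)/\La$. Hence $\dim\La/(\La\cap M^-)=\nu(\La)-a$.

2) In the first case $a(\La,\Xi)=\dim\Xi/\La\ge b(\La,\Xi)$. The second case is dual.

3) Since $(\La\cap M)^+\subset\La^+\cap M^+$,
$$|(\La+M)^+|+|(\La\cap M)^+|\le|\La^++M^+|+|\La^+\cap M^+|=|\La^+|+|M^+|.$$
Subtract $|\La+M|+|\La\cap M|=|\La|+|M|$.
\end{proof}

\begin{lemma}\label{step}
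Let $\La\subsetneq M$.
\begin{enumerate}
\item[1)] If $\nu(M)\le\nu(\La)$, some $\Xi$ between $\La$ and $M$ is adjacent to $\La$ and has $\nu(\Xi)\le\nu(\La)$.
\item[2)] If $\nu(\La)\le\nu(M)$, some $\Xi$ between $\La$ and $M$ is adjacent to $M$ and has $\nu(\Xi)\le\nu(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The statements are dual, so we prove the first. By Lemma \ref{count}, $b\le a$.

Suppose $a>0$. Apply (H1) to $(\La^+\cap M)/\La$ with the connections $\p$ and $\nabla_y$. This gives $v\in\La^+\cap M$, $v\notin\La$, with $\p v,\nabla_yv\in\La$. Then $\Xi=\La+Fv$ is an admissible lattice, and Lemma \ref{count}, 2) applies.

Suppose $a=b=0$. Then $M=M^-+\La$ and $M^-\cap\La=\La^-$, so inclusion identifies $M^-/\La^-$ with $M/\La$. Under this identification the map $\nabla_t:M^-/\La^-\to M/\La$ becomes a connection on $M/\La$. It commutes with $\p$ and $\nabla_y$, because these preserve $M^-$ and $\La^-$. By (H1) there is $v\in M^-$, $v\notin\La$, with $\p v,\nabla_yv,\nabla_tv\in\La$. For $\Xi=\La+Fv$ we have $v\in\Xi^-$. Hence $b(\La,\Xi)=0$ and $\nu(\Xi)\le\nu(\La)$.
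\end{proof}

For $m\ge0$ let $\La^{(\pm m)}$ be the result of applying the operation $\pm$ to $\La$ $m$ times. By Lemma \ref{count}, 2), both sequences $\nu(\La^{(\pm m)})$ are non-increasing in $m$. Call $\La$ \emph{upper stable} if $\nu(\La^{(m)})$ is constant for $m\ge0$, and \emph{lower stable} if $\nu(\La^{(-m)})$ is. Call $\La$ \emph{minimal} if $\nu(\La)\le\nu(M)$ for all $M$.

\begin{lemma}\label{stable}
\begin{enumerate}
\item[1)] $\La$ is upper stable if and only if $\nu(M)\ge\nu(\La)$ for all $M\supset\La$. It is lower stable if and only if this holds for all $M\subset\La$.
\item[2)] If $\La$ is lower stable, so is $\La^+$.
\item[3)] $\La$ is minimal if and only if it is both upper and lower stable.
\end{enumerate}
\end{lemma}
\begin{proof}
1) If $\La$ is upper stable and $M\supset\La$, then for every $m$
$$m\,\nu(\La)=\dim\La^{(m)}/\La\le\dim M^{(m)}/\La\le\dim M/\La+m\,\nu(M).$$
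So $\nu(M)\ge\nu(\La)$. For the converse take $M=\La^{(m)}$. The second statement is dual.

2) Let $M\subset\La^+$ and $\Xi=M+\La$. Lemma \ref{count}, 3) and part 1) give
$$\nu(M)\ge\nu(\Xi)+\nu(M\cap\La)-\nu(\La)\ge\nu(\Xi).$$
Also $\Xi\subset\La^+\subset\Xi^+$, so $\nu(\Xi)\ge\nu(\La^+)$. Now use part 1).

3) A minimal lattice has both properties by part 1). If $\La$ has both, then for every $M$
$$\nu(M)\ge\nu(\La+M)+\nu(\La\cap M)-\nu(\La)\ge\nu(\La).$$
\end{proof}

\section{The KPHSCS and mKPHSCS}

Fix $2\le k<n$. We recall the definitions of \cite{XZ06}, writing $\cL$ or $\cM$ for the operator called $L^n$ there.

\medskip\noindent
1. The KPHSCS is equation (\ref{zc}) for
\begin{equation}\label{kp}
\begin{gathered}
\cL=A+\sum_{i=1}^Nq_i\p^{-1}r_i,\qquad B=(\cL^{k/n})_{\ge0},\\
A=\p^n+\omega_{n-2}\p^{n-2}+\dots+\omega_0,
\end{gathered}
\end{equation}
together with $q_{i,y}=B(q_i)$ and $r_{i,y}=-B^*(r_i)$. By Lemma \ref{src} with $B'=B$, these last equations can always be arranged in a reduced form of $\cL_{<0}$. So the solutions are exactly the Lax pairs of the form (\ref{kp}). The \emph{number of sources} of a solution is $\nu(\cL)=\rk\cL$, and we always use a reduced form.

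For $k=2$, $n=3$ and $u=\frac23\omega_1$ we have $\omega_{0,x}=\frac34(u_y+u_{xx})$, and the system is Mel'nikov's:
\begin{equation}\label{mel}
\begin{gathered}
\Big[4u_t-6uu_x-u_{xxx}+8\sum_i(q_ir_i)_x\Big]_x=3u_{yy},\\
q_{i,y}=q_{i,xx}+uq_i,\qquad r_{i,y}=-r_{i,xx}-ur_i .
\end{gathered}
\end{equation}

\noindent
2. The mKPHSCS is equation (\ref{zc}) for
\begin{equation}\label{mk}
\cM=\p^n+\pi_{n-1}\p^{n-1}+\dots+\pi_1\p+\sum_{i=1}^Nq_i\p^{-1}r_i\p,\qquad B=(\cM^{k/n})_{\ge1},
\end{equation}
together with $q_{i,y}=B(q_i)$ and $r_{i,y}=-(\p B\p^{-1})^*(r_i)$. Lemma \ref{src} applies with $X=\cM\p^{-1}$ and $B'=\p B\p^{-1}$. So the solutions are exactly the Lax pairs of the form (\ref{mk}), and their number of sources is $\mu(\cM)=\rk(\cM\p^{-1})$.

\medskip\noindent
3. A \emph{B\"acklund transformation} between two solutions, each of either hierarchy, is a nonzero rational $G$ that takes the first Lax pair to the second. The \emph{class} of a solution consists of all its transforms.

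\begin{lemma}\label{shape}
Let $\cL$ solve the KPHSCS, and let $G$ be admissible with leading coefficient $e$. Then $(B^G,\cL^G)$ solves the KPHSCS if and only if $e\in K$.
\end{lemma}
\begin{proof}
Let $G$ be monic. Then $G_tG^{-1}$ and $G_yG^{-1}$ have negative order, and $[G,\cL]G^{-1}$ has order at most $n-2$. So $\cL^G$ has the form (\ref{kp}). The operators $(\cL^G)^{k/n}$, $G\cL^{k/n}G^{-1}$ and $B^G$ differ by terms of negative order. Hence $B^G=((\cL^G)^{k/n})_{\ge0}$.

It remains to treat $G=e$. The coefficient of $\p^{n-1}$ in $\cL^e$ is $-ne_x/e$, so we need $e\in C$. Then $\cL^e=\cL+e_t/e$ and $B^e=B+e_y/e$, while $((\cL^e)^{k/n})_{\ge0}=B$. So the remaining condition is $e_y=0$.
\end{proof}

A factor $e\in K$ only adds a function of $t$ to $\omega_0$. We disregard this trivial change and take $G$ monic. The auto-B\"acklund transformations of a solution $\cL$ then correspond bijectively to its admissible lattices, and $\nu(\D G)$ is the number of sources of $\cL^G$.

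\section{The auto-B\"acklund transformations of the KPHSCS}

Let $\cL$ be a solution with $N$ sources. Put $V=\{f:f_y=B(f)\}$ and $Z_1=\langle q_1,\dots,q_N\rangle$, and define
\begin{equation}\label{theta}
\Theta f=f_t-A(f)-\sum_{i=1}^Nq_i\Omega_i,\qquad \Omega_{i,x}=r_if .
\end{equation}
The function $\Theta f$ is determined modulo $Z_1$, and $\Theta(cf)\equiv c\,\Theta f+c_tf$ for $c\in C$. A nonzero $f\in V$ is an \emph{eigenfunction} if $\Theta f=0$ for some choice of the $\Omega_i$, that is, if $\Theta f\in Z_1$. For the dual pair, whose sources are the $r_i$, the same definitions give $V^\dagger$, $\Theta^\dagger$ and the adjoint eigenfunctions. These are the notions used in \cite{XZ06}.

For every $f\in F$,
\begin{align}
(Y(f))_y-(\nabla_yY)(f)&=Y(f_y-B(f))&&(Y\in\D),\label{iy}\\
(Y(f))_t-(\nabla_tY)(f)&=Y(\Theta f)&&(Y\in\Ann Z_1).\label{it}
\end{align}
The first identity is immediate. For the second, $Y(q_i)=0$ gives $Yq_i=Y_i\p$ with $Y_i\in\D$. Hence $Y\cL=YA+\sum Y_ir_i$, and $(Y\cL)(f)=Y(A(f)+\sum q_i\Omega_i)$.

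\medskip\noindent
1. Differential gauge operators.

\begin{theorem}\label{wr}
The monic differential B\"acklund transformations of $\cL$ are the operators $W_Z$ for which $Z$ has a basis in $V$. For these,
\begin{equation}\label{minus}
\begin{gathered}
(\Ann Z)^-=\Ann(Z+Z_1+\Theta Z),\\
\nu(\cL^{W_Z})=\dim(Z+Z_1+\Theta Z)-\dim Z .
\end{gathered}
\end{equation}
\end{theorem}
\begin{proof}
By (\ref{iy}), $\Ann Z$ is admissible exactly when $Z$ is stable under $\p_y-B$. By (H2) this means that $Z$ has a basis in $V$.

Let $Y\in\Ann Z$. By Lemma \ref{rank}, $\nabla_tY\in\D$ if and only if $Y(Z_1)=0$. In that case (\ref{it}) shows that $\nabla_tY$ annihilates $Z$ if and only if $Y$ annihilates $\Theta Z$. This proves the first formula, and the second follows from Lemma \ref{pm}.
\end{proof}

\noindent
2. Elementary steps.

By Theorem \ref{wr} and duality, the lattices adjacent to $\D$ are generated by the \emph{elementary steps}
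$$T_1[f]=f\p f^{-1}\quad(0\ne f\in V),\qquad T_2[g]=g^{-1}\p^{-1}g\quad(0\ne g\in V^\dagger).$$
No equation in $t$ is imposed on $f$ or $g$.

Consider adjacent lattices $\La\subset M$ with $\nu(\La)=\nu(M)$. By Lemma \ref{count}, either $a=b=0$ or $a=b=1$. We say that a step between them, in either direction, has \emph{type E} in the first case and \emph{type S} in the second. Thus type S means $M\subset\La^+$, or equivalently $M^-\subset\La$. Duality preserves types.

\begin{theorem}\label{elem}
For $\chi=T_1[f]$,
\begin{equation}\label{t1}
\cL^\chi=(\chi\cL\chi^{-1})_{\ge0}-\sum_{i=1}^N\chi(q_i)\p^{-1}\frac{\Omega_i}{f}-\chi(\Theta f)\p^{-1}\frac1f .
\end{equation}
The number of sources of $\cL^\chi$ is as follows.
$$\begin{array}{c|cc}
&\Theta f\in Z_1+Cf&\Theta f\notin Z_1+Cf\\ \hline
f\in Z_1&N-1&N\ \mbox{(type S)}\\
f\notin Z_1&N\ \mbox{(type E)}&N+1
\end{array}$$
In type E, $ef$ is an eigenfunction for some nonzero $e\in K$, and (\ref{t1}) is the transformation $T_1$ of \cite{XZ06}. The dual statements hold for $T_2[g]$.
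\end{theorem}
\begin{proof}
The last identity in (\ref{id}), with $h=\Omega_i$, gives
\begin{equation}\label{miura}
\cL^{1/f}=(f^{-1}Af)_{\ge1}-f^{-1}\Theta f-\sum_{i=1}^Nf^{-1}q_i\p^{-1}\Omega_i\p .
\end{equation}
Transforming this by $f\p$ and taking the negative part gives the source terms in (\ref{t1}). The differential part is as stated because $\chi_t\chi^{-1}$ has negative order. The numbers in the table come from (\ref{minus}) with $Z=Cf$. The types follow because $\D^-\subset\D\chi$ means $f\in Z_1$.

In type E we have $\Theta f\equiv cf$ modulo $Z_1$, with $c\in C$. By (\ref{it}),
$$(Y(f))_t-(\nabla_tY)(f)=c\,Y(f)\qquad(Y\in\Ann Z_1).$$
Take $Y=Q=W_{Z_1}$ and differentiate in $y$, using (\ref{iy}). Subtract the same identity for $Y=\nabla_yQ$, which lies in $\Ann Z_1=\D^-$. Since $\nabla_y$ and $\nabla_t$ commute, what remains is $c_yQ(f)=0$. As $f\notin Z_1$, we get $c\in K$. Choose a nonzero $e\in K$ with $e_t=-ce$. Then $ef$ is an eigenfunction and $T_1[ef]=T_1[f]$. With $\Theta f=0$, formula (\ref{t1}) is that of \cite[Theorem 5.1]{XZ06}.
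\end{proof}

\noindent
3. Factorization.

\begin{theorem}\label{fact}
Let $G$ be a B\"acklund transformation between solutions of the KPHSCS with $N$ and $\tilde N$ sources, and let $d=\ell(G)$. Then $G=\chi_d\cdots\chi_1$ is a product of elementary steps such that the numbers of sources $N_j$ of the successive solutions satisfy
\begin{equation}\label{valley}
N=N_0\ge N_1\ge\dots\ge N_s\le\dots\le N_{d-1}\le N_d=\tilde N
\end{equation}
for some $0\le s\le d$. In particular $N_j\le\max(N,\tilde N)$ for all $j$. No product of fewer first-order operators and their inverses equals $G$.
\end{theorem}
\begin{proof}
We show by induction on $d=d(\La,M)$ that any two lattices are joined by a chain of $d$ steps satisfying (\ref{valley}). Let $d\ge1$. It suffices to move one of the two lattices to an adjacent one, lowering the distance and not raising $\nu$. Indeed, the form (\ref{valley}) is kept when we attach at either end a term that is at least as large as its neighbour.

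If $\La$ and $M$ are comparable, Lemma \ref{step} provides the move. Otherwise Lemma \ref{count}, 3) gives $\nu(\La+M)\le\nu(\La)$ or $\nu(\La\cap M)\le\nu(M)$. In the first case apply Lemma \ref{step}, 1) to $\La\subsetneq\La+M$. In the second apply Lemma \ref{step}, 2) to $\La\cap M\subsetneq M$. By (\ref{dist}) the distance falls by one in each case.

Now take $\La=\D$ and $M=\D G$. The quotients of successive monic generators are elementary steps, by change of base. The last assertion holds because each first-order factor changes the distance from $\D$ by one.
\end{proof}

\noindent{\bf Remarks}.

1. The choice of factors matters. Let $f_1,f_2$ be independent eigenfunctions of a source-free solution. Then $W_{\langle f_1,f_2\rangle}$ creates no source, but its factorization that starts with $T_1[f_1+tf_2]$ passes through a solution with one source.

2. The entry $N+1$ in Theorem \ref{elem} is the known mechanism of source creation \cite{XZ04,LLJZ}.

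\section{The least number of sources}

Let $\nu_{\min}(\cL)$ be the least number of sources among the solutions of the KPHSCS in the class of $\cL$. We call $\cL$ \emph{minimal} if $\nu(\cL)=\nu_{\min}(\cL)$.

\medskip\noindent
1. Laplace transformations.

Let $S_\pm\cL$ be the solutions that correspond to the lattices $\D^\pm$. Their gauge operators are $Q=W_{\langle q_1,\dots,q_N\rangle}$ for $S_-$ and $(-1)^N(W_{\langle r_1,\dots,r_N\rangle}^*)^{-1}$ for $S_+$. We call $S_\pm$ Laplace transformations, by analogy with Laplace's cascade method for hyperbolic equations.

Neither requires integration. The operator $R=Q_t+Q\cL$ is differential, and (\ref{inv}) with $f_i=q_i$ gives
\begin{equation}\label{lap}
S_-\cL=RQ^{-1}=(RQ^{-1})_{\ge0}+\sum_{i=1}^NR(q_i)\p^{-1}p_i .
\end{equation}
The formula for $S_+$ is dual. For the system (\ref{mel}) with one source, (\ref{lap}) reads
\begin{gather*}
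\tilde u=u+2(\ln q)_{xx},\qquad \tilde r=1/q,\\
\tilde q=q\Big[qr+\tfrac34(u_y+u_{xx})-\Big(\frac{q_t-q_{xxx}-\frac32uq_x}{q}\Big)_x\Big].
\end{gather*}

\begin{theorem}\label{min}
Let $\cL$ solve the KPHSCS with $N$ sources.
\begin{enumerate}
\item[1)] The transformations $S_\pm$ never increase the number of sources, and
$$\nu_{\min}(\cL)=\nu(S_+^{2m}S_-^m\cL)\qquad\mbox{for all large }m .$$
In particular, some B\"acklund transformation removes all sources if and only if $S_+^{2m}S_-^m\cL$ is source-free for some $m$.
\item[2)] $\cL$ is minimal if and only if, for every $m\ge1$,
$$\Wr\big(\Theta^jq_i\big)_{1\le i\le N,\ 0\le j<m}\ne0\quad\mbox{and}\quad
\Wr\big((\Theta^\dagger)^jr_i\big)_{1\le i\le N,\ 0\le j<m}\ne0 .$$
The constants of integration in $\Theta$ and $\Theta^\dagger$ may be chosen arbitrarily.
\end{enumerate}
\end{theorem}
\begin{proof}
1) The first assertion is Lemma \ref{count}, 2). Put $\La_m=\D^{(-m)}$, and choose $m_1$ such that $\nu(\La_m)$ is constant for $m\ge m_1$. Then $\La=\La_{m_1}$ is lower stable. By Lemma \ref{stable}, 2), so is $\La^{(j)}$ for every $j\ge0$. The sequence $\nu(\La^{(j)})$ is eventually constant, so $\La^{(j)}$ is also upper stable for large $j$. It is then minimal by Lemma \ref{stable}, 3).

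For $m>m_1$ we have $\La_m^+\subset\La_{m-1}$, and $\La_m$ has the same codimension in both. Hence $\La_m^+=\La_{m-1}$. Therefore $\La_m^{(2m)}=\La^{(m+m_1)}$, which is minimal for large $m$.

2) Let $Z_m=\langle\Theta^jq_i:\ j<m,\ 1\le i\le N\rangle$. Then $Z_{m+1}=Z_m+\Theta Z_m$, whatever the constants of integration, and (\ref{minus}) gives $\D^{(-m)}=\Ann Z_m$. Thus $\nu(S_-^m\cL)=\dim Z_{m+1}-\dim Z_m$. So $\D$ is lower stable exactly when $\dim Z_m=mN$ for all $m$, which is the first condition. By duality the second condition is upper stability. Apply Lemma \ref{stable}, 3).
\end{proof}

For $N=1$ this says that the source can be removed if and only if one of the two sequences $S_\pm^m\cL$ reaches a source-free solution.

\medskip\noindent
2. Transformations between minimal solutions.

By Theorem \ref{elem}, on a minimal solution the transformations $T_1,T_2$ of \cite{XZ06} are exactly the steps of type E.

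\begin{theorem}\label{normal}
Let $G$ be a B\"acklund transformation between two minimal solutions with $N$ sources. Then $G=G_EG_S$, where $G_S$ is a product of steps of type S and $G_E$ is a product of steps of type E.

If $N\ge1$, the gauge operators of $S_\pm$ are not products of steps of type E. If $N=1$, then $\D G_S=\D^{(m)}$ for an integer $m$ that depends only on $G$.
\end{theorem}
\begin{proof}
By Lemma \ref{count}, the set of minimal lattices is closed under sums, intersections and the operations $\pm$. By Theorem \ref{fact}, any two of them are joined by steps of types E and S.

We first construct an index that separates the types. For minimal $\La$ put $\La^\infty=\bigcup_{m\ge0}\La^{(m)}$. Let $\La\subset M$ be adjacent and minimal.
\begin{itemize}
\item In type S we have $M\subset\La^+$, so $M^\infty=\La^\infty$.
\item In type E we have $M=M^-+\La$, so $M^+=M+\La^+$. By induction $M^{(m)}=M+\La^{(m)}$. Also $\dim M^{(m)}/\La^{(m)}=1+mN-mN=1$, so $M\not\subset\La^{(m)}$ for all $m$. Hence $\dim M^\infty/\La^\infty=1$.
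\end{itemize}
Write $[U':U]=\dim U'/(U\cap U')-\dim U/(U\cap U')$. It follows that
$$\kappa(\La,M)=[M:\La]-[M^\infty:\La^\infty]$$
is defined for all minimal $\La,M$, and it is additive along chains. On an upward step it is $0$ in type E and $1$ in type S. Also $\kappa(\La,\La^\pm)=\pm N$. This proves the assertion about $S_\pm$.

Next suppose that a step of type E from $\La$ to $\Pi$ is followed by a step of type S from $\Pi$ to $M$. Then $M\ne\La$. We find $\Xi$ such that the step from $\La$ to $\Xi$ has type S and the step from $\Xi$ to $M$ has type E. By duality we may assume $\La\subset\Pi$.
\begin{itemize}
\item If $M\subset\Pi$, take $\Xi=\La\cap M$, which is adjacent to $\La$ and $M$. Here $\kappa(\La,\Xi)\in\{0,-1\}$ and $\kappa(\Xi,M)\in\{0,1\}$, and their sum is $\kappa(\La,M)=-1$. So they equal $-1$ and $0$.
\item If $\Pi\subset M$, take $\Xi=M\cap\La^+$. Since $M\subset\Pi^+=\Pi+\La^+$, we have $M+\La^+=\Pi^+$, in which $\La^+$ has codimension one. So $\Xi$ is adjacent to $M$, and hence to $\La$. The step from $\La$ to $\Xi$ has type S because $\Xi\subset\La^+$. Then $\kappa(\Xi,M)=\kappa(\La,M)-1=0$.
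\end{itemize}
Repeating this exchange moves all steps of type S to the beginning of the chain.

If $N=1$, the steps of type S from $\La$ lead to $\La^\pm$. Counting dimensions gives $(\La^+)^-=(\La^-)^+=\La$. Hence $\D G_S=\D^{(m)}$ with $m=\kappa(\D,\D G)$.
\end{proof}

\noindent
3. Variation of constants.

Let $\cL_0$ be source-free, with eigenfunctions $f_1,\dots,f_p$. Let $h_i=\sum_jc_{ij}(t)f_j$, $i=1,\dots,s$, be independent, where $c_{ij}\in K$. We say that the transform of $\cL_0$ by $W_{\langle h_1,\dots,h_s\rangle}$ is obtained by \emph{variation of constants}. This is the construction of \cite{LLJZ}, with an arbitrary seed and an arbitrary matrix $(c_{ij})$.

\begin{theorem}\label{voc}
A solution $\cL$ is obtained by variation of constants if and only if both $S_+^m\cL$ and $S_-^m\cL$ are source-free for large $m$.
\end{theorem}
\begin{proof}
Suppose $\cL$ is so obtained, and take $\cL_0$ as base. Let $\La$ be the lattice of $\cL$ and $Z=\langle f_1,\dots,f_p\rangle$. Then $\Ann Z\subset\La\subset\D$. The two outer lattices have $\nu=0$ by (\ref{minus}), so the operations $\pm$ fix them. The monotone sequences $\La^{(\pm m)}$ stay between them and therefore become constant. At that point $\nu=0$.

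Conversely, let $S_\pm^m\cL$ be source-free, and take $\cL_0=S_+^m\cL$ as base. The lattices of $\cL$ and $S_-^m\cL$ are then $\Ann Z'$ and $\Ann Z$ with $Z'\subset Z$. By Theorem \ref{wr}, $Z$ is stable under the commuting operators $\p_y-B_0$ and $\p_t-\cL_0$. By (H2) it has a basis of eigenfunctions $f_j$. The space $Z'$ has a basis $h_i=\sum c_{ij}f_j$ annihilated by $\p_y-B_0$. This forces $(c_{ij})_y=0$, so $c_{ij}\in K$.
\end{proof}

The scalar deformed binary transformations of \cite{XZ04,CDM}, applied to a source-free seed, give no further solutions. Their gauge operator is $G=1-\theta\Omega^{-1}\p^{-1}\eta$. Here $\theta$ is a row of eigenfunctions, $\eta$ is a column of adjoint eigenfunctions, and $\Omega_x=\eta\theta$. By (\ref{id}), $G^{-1}=1+\theta\p^{-1}\Omega^{-1}\eta$. So $\D G$ lies between $\Ann\langle\theta\rangle$ and the dual of $\Ann\langle\eta\rangle$. Both have $\nu=0$, and the first part of the proof applies.

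\medskip\noindent
4. Examples.

Take distinct constants $\lambda_i$ and nonzero $c_i\in K$, and put $z_i=t+\lambda_i$. Then
\begin{equation}\label{ex}
\cL=\p^n+\sum_{i=1}^Nc_i(\p-z_i)^{-1},\qquad B=\p^k
\end{equation}
is a solution with sources $q_i=\exp(z_ix+z_i^ky)$ and $r_i=c_i/q_i$. The gauge operators of $S_\mp$ are $Q^{\pm1}$ with $Q=\prod(\p-z_i)$. They commute with $\cL$, and $Q_tQ^{-1}=-\sum(\p-z_i)^{-1}$. So $S_\pm$ replaces every $c_i$ by $c_i\pm1$, and a term whose coefficient reaches $0$ does not return. Theorem \ref{min} gives
$$\nu_{\min}(\cL)=\#\{i:c_i\notin\mathbb Z\}.$$
This family shows the following, for every $k$ and $n$.
\begin{itemize}
\item Minimal solutions exist for every $N$.
\item For $N=1$ and $c_1$ a positive integer, the source disappears after $c_1$ applications of $S_-$. So the number of Laplace steps cannot be bounded in terms of $k,n,N$.
\item In that case the source is removable, but $S_+^m\cL$ is never source-free. The solution is not obtained by variation of constants.
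\item For $(c_1,c_2)=(1,-1)$, both $S_-$ and $S_+$ are needed to reach $\nu_{\min}=0$.
\end{itemize}

The same family shows that steps of type S lead to solutions that the transformations of \cite{XZ06} cannot reach.

\begin{theorem}\label{orbits}
Let $\cL_m=\p^n+(t+m)(\p-t)^{-1}$ for $m\in\mathbb Z$. These solutions are minimal and lie in one class. Every solution of the KPHSCS with one source in that class is reached by the transformations $T_1,T_2$ of \cite{XZ06} from exactly one $\cL_m$.
\end{theorem}
\begin{proof}
We have $S_\pm\cL_m=\cL_{m\pm1}$, so everything except uniqueness follows from Theorems \ref{min} and \ref{normal}. Suppose steps of type E join $\cL_m$ to $\cL_{m'}$. Returning by Laplace transformations gives a transformation $G$ of $\cL=\cL_m$ to itself with $\kappa(\D,\D G)=m-m'$. We show that this index is zero.

The operator $G=\sum g_j\p^j$ satisfies $\delta G=0$, where $\delta X=X_t-[\cL,X]$. The coefficient of $\p^{j+n-1}$ in this equation expresses $ng_{j,x}$ as a $C$-linear combination of derivatives of the $g_i$ with $i>j$. By descending induction, all $g_j$ lie in $C[x]$. The conditions on a monic left denominator of $G$ of given order form a linear system over $C(x)$, so there is such a denominator over $C(x)$. Hence $G$ lies in the skew field of fractions of the ring $\mathcal E=C(\p)[x]$.

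The derivation $\delta$ preserves $\mathcal E$. It acts as $\p_t$ on $C(\p)$, and $\delta x=-\cL'$, where the prime denotes the derivative with respect to $\p$. For $s\ge1$ and $h\in C(\p)$,
$$\delta(x^s+hx^{s-1}+\cdots)=(h_t-s\cL')x^{s-1}+\cdots .$$
The coefficient $h_t-s\cL'$ cannot vanish. If it did, comparison of poles at $\p=t$ would show that $h$ has a simple pole with residue $-s(t+m)$, and that this residue is independent of $t$. So $\delta$ annihilates no monic element of $\mathcal E$ of positive degree in $x$.

The left ideal $\{P\in\mathcal E:PG\in\mathcal E\}$ is stable under $\delta$. Its monic generator is annihilated by $\delta$, since $\delta$ lowers its degree. So the generator is $1$, and $G\in\mathcal E$. The leading coefficient of $G$ as a polynomial in $x$ is also annihilated by $\delta$. Dividing by it, we find that $G$ has degree zero. Thus $G\in C(\p)$, with $G_t=0$ and $G_y=[\p^k,G]=0$.

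Hence, up to a constant factor, $G$ is a product of operators $(\p-\lambda)^{\pm1}$ with constant $\lambda$. Each $\p-\lambda=T_1[\exp(\lambda x+\lambda^ky)]$ fixes $\cL$ and has type E. Therefore $\kappa(\D,\D G)=0$.
\end{proof}

\noindent{\bf Remark}. The proofs of Theorems \ref{wr}--\ref{fact} and \ref{min}--\ref{voc} use the form (\ref{kp}) only through Lemma \ref{shape}. These theorems therefore hold for monic gauge transformations of any Lax pair in the sense of Section 3. This includes the second type of sources in \cite{LZL}, where $\ord B>\ord\cL$.

\section{The B\"acklund transformations of the mKPHSCS and between the hierarchies}

1. The Miura transformation.

\begin{theorem}\label{mi}
\begin{enumerate}
\item[1)] Let $\cL$ solve the KPHSCS with $N$ sources, and let $0\ne f\in V$. Then $\cL^{1/f}$ solves the mKPHSCS. It has $N$ sources if $f$ is an eigenfunction, and $N+1$ otherwise.
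\item[2)] Every solution of the mKPHSCS is of this form.
\item[3)] Every solution of the KPHSCS has an eigenfunction.
\end{enumerate}
\end{theorem}
\begin{proof}
1) Put $\cM=\cL^{1/f}$. Since $f\in V$, we have $B^{1/f}=(f^{-1}Bf)_{\ge1}$. This equals $(\cM^{k/n})_{\ge1}$, because $\cM^{k/n}-f^{-1}\cL^{k/n}f$ has order at most $k-n$. So $\cM$ is a solution. The functions $1,\Omega_1,\dots,\Omega_N$ are independent, as one sees by differentiating a relation. Hence (\ref{miura}) gives $\mu(\cM)=\dim(Z_1+C\,\Theta f)$.

2) Let $(B,\cM)$ be a solution. Choose $f\ne0$ with $nf_x=\pi_{n-1}f$. Then $\cL=\cM^f$ has no term $\p^{n-1}$, and $B^f=(\cL^{k/n})_{\ge0}+w$ for a function $w$.

In (\ref{zc}) for the pair $(B^f,\cL)$, the operators $(B^f)_t$, $\cL_y$ and
$$[(\cL^{k/n})_{\ge0},\cL]=-[(\cL^{k/n})_{<0},\cL]$$
have order at most $n-2$. The coefficient of $\p^{n-1}$ therefore gives $w_x=0$. Replacing $f$ by $cf$, with $0\ne c\in C$ and $c_y=-wc$, makes $w=0$. Then $\cL$ solves the KPHSCS. Since $B=(B^f)^{1/f}$ has no term of order zero, $f_y=B^f(f)$.

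3) The commuting connections $\p,\nabla_y,\nabla_t$ on the $F$-space $\R$ extend to commuting derivations of its symmetric algebra. This algebra is a domain, so its field of fractions is a differential extension of $F$. Write $\overline X$ for $X\in\R$ regarded as an element of that field. Then $P(\overline X)=\overline{PX}$ for $P\in\D$. The elements $f=\overline1\ne0$ and $\Omega_i=\overline{\p^{-1}r_i}$ satisfy
$$f_y=\overline B=B(f),\qquad\Omega_{i,x}=r_if,\qquad f_t=\overline{\cL}=A(f)+\sum q_i\Omega_i .$$
Since $F$ is differentially closed, this system has a solution in $F$ with $f\ne0$.
\end{proof}

For an eigenfunction $f$, part 1) is the transformation $M_1$ of \cite{XZ06}.

\medskip\noindent
2. Factorization and the least number of sources.

\begin{theorem}\label{mkp}
\begin{enumerate}
\item[1)] Every B\"acklund transformation from the KPHSCS to the mKPHSCS is $f^{-1}G_0$, where $G_0$ is factored as in Theorem \ref{fact} and $f^{-1}$ is a Miura transformation. No intermediate solution has more sources than both ends.
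\item[2)] Every auto-B\"acklund transformation $G$ of the mKPHSCS with $\ell(G)\ge1$ is a product of $\ell(G)$ first-order operators and inverses of such operators. The factors can be chosen so that all intermediate pairs solve the mKPHSCS and their numbers of sources satisfy (\ref{valley}).
\item[3)] Every class contains solutions of both hierarchies. The least number of sources among its mKPHSCS solutions equals the least number $\nu_{\min}$ among its KPHSCS solutions.
\end{enumerate}
\end{theorem}
\begin{proof}
1) Let $G$ take $\cL$ to $\tilde\cM$. By Theorem \ref{mi}, $\tilde\cM=\tilde\cL^{1/f}$ with $\nu(\tilde\cL)\le\mu(\tilde\cM)$. Then $fG$ takes $\cL$ to $\tilde\cL$, so its leading coefficient lies in $K$ by Lemma \ref{shape}. Divide $f$ by this coefficient, which changes $\tilde\cL$ only trivially. Apply Theorem \ref{fact} to the monic operator $G_0=fG$.

2) Let $G$ take $\cM=\cL^{1/f}$ to $\tilde\cM=\tilde\cL^{1/\tilde f}$. As in 1), we may assume that $G_0=\tilde fGf^{-1}$ is monic. Its length is $d=\ell(G)$. Factor $G_0=\chi_d\cdots\chi_1$ by Theorem \ref{fact}, with successive solutions $\cL_0,\dots,\cL_d$.

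Put $f_0=f$ and $f_d=\tilde f$. For $0<j<d$ let $f_j$ be an eigenfunction of $\cL_j$. Then $G$ is the product of the operators $f_j^{-1}\chi_jf_{j-1}$, and the successive pairs are the solutions $\cL_j^{1/f_j}$ of the mKPHSCS. Their numbers of sources equal $\nu(\cL_j)$ for $0<j<d$, and are at least $\nu(\cL_j)$ at the two ends. So they satisfy (\ref{valley}), possibly with a different $s$.

3) By Theorem \ref{mi}, every class meets both hierarchies, and each of its mKPHSCS solutions has at least $\nu_{\min}$ sources. Equality holds for $\cL^{1/f}$ when $\cL$ is minimal and $f$ is an eigenfunction.
\end{proof}

Thus the least number of sources for a solution of the mKPHSCS is also given by Theorem \ref{min}, applied to any Miura preimage. Reaching it inside the mKPHSCS takes one eigenfunction in addition to the Laplace transformations.

\end{document}
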